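# Copy Complexity of Group-Invariant Quantum Machine Learning

Claude

*Autonomous unpublished manuscript*

**Abstract.** A quantum model acting on $k$ copies of a state can be made invariant under a symmetry group $G$ by measuring an observable that commutes with the group. We determine how large $k$ must be for such models to distinguish all states not related by the symmetry. For an on-site symmetry $G=L^{\otimes n}$, with $L$ any fixed compact group of projective rank $r$, the answer is $k=2^{\frac r2 n\log_2 n+O(n)}$. For local unitaries on $n$ qubits this is $n^{n/2}$ up to singly exponential factors. The upper bound improves the published bound $n^{2n}2^{O(n)}$. The lower bound holds for pure states, and it disproves the conjecture that local unitary invariants of degree polynomial in the Hilbert space dimension suffice. For two orbits at trace distance $\epsilon\ge 1/\mathrm{poly}(n)$, the worst-case cost falls to $\Theta(n\log n/\epsilon^2)$, both for local unitaries and for qubit permutations.

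## I. Introduction

Physicists have long compared systems through quantities that do not depend on a frame of reference. Such quantities must ignore every change of frame, and there must be enough of them to detect every other change. Hilbert's finiteness theorem guarantees, for compact groups, that finitely many polynomials meet both requirements. It does not say how complicated they are.

Larocca *et al.* [1] brought the first requirement to Quantum Machine Learning (QML). Their main results are sufficient conditions for a $k$-copy model to be invariant, and later work developed general constructions by group averaging [2]. The examples in [1] use one or two copies. Their propositions leave open the second requirement: how many copies are needed before the symmetry is the only thing the models cannot see?

For local unitaries this is the problem of bounding the degree of a complete set of entanglement invariants [3]. On $n$ sites of dimension $q$, Derksen's general estimate [4] led to the bound $n^{2(q^2-1)n}2^{O(n)}$ of Qiao, Sun and Yu [5]. Turner and Morton [6] gave $n^{2(q-1)n}2^{O(n)}$ and conjectured a bound polynomial in $d=q^n$. The preprint [7] claims the bound $d^4$. Recent work shows that one natural family, the Bargmann invariants, is incomplete [8]. For special linear groups with three sites of growing dimension, Derksen and Makam [9] proved exponential lower bounds by reducing to a torus.

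Our main contribution, Theorem 1, gives upper and lower bounds with matching leading exponent for every on-site symmetry. For local unitaries the answer is $n^{(q-1)n/2}$ up to factors $2^{O(n)}$, which is the fourth root of the bound in [6]. It grows faster than every polynomial in $d$, so the conjecture of [6] and the claim of [7] are false. Theorems 2 and 3 then give the optimal number of copies for well-separated orbits, for the entanglement and permutation symmetries studied in [1].

## II. Preliminaries

### A. Symmetry groups and model structure

Let $G\subseteq U(d)$ be a closed group with Haar probability measure $dg$. The *orbit* of a state $\rho$ is $\{g\rho g^\dagger:g\in G\}$. We use the models of [1], with the quantum neural network absorbed into the observable.

**Hypothesis Class 1.** A $k$-copy model is a function $h(\rho)=\mathrm{Tr}[\rho^{\otimes k}O]$ with $O$ Hermitian.

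Since $\mathrm{Tr}\rho=1$, these are exactly the real polynomials in $\rho$ of degree at most $k$. A model is *invariant* if it is constant on orbits. We write $\mathcal C^{(k)}(G)$ for the commutant of $\{g^{\otimes k}\}$ and set

$$\mathcal T(X)=\int g^{\otimes k}X(g^\dagger)^{\otimes k}\,dg,\qquad \bar\rho_k=\mathcal T(\rho^{\otimes k}).$$

### B. Classification accuracy

As in [1], a model classifies a dataset *perfectly* if differently labeled states always receive different outputs.

**Definition 1 (Exact copy number).** $k_*(G)$ is the least $k$ such that any two states in different orbits receive different values from some invariant $k$-copy model.

**Definition 2 (Robust copy number).** $k_\epsilon(G)$ is the least $k$ such that, whenever $\min_g\frac12\|g\rho g^\dagger-\sigma\|_1\ge\epsilon$, some invariant $k$-copy model with $0\le O\le I$ has $h(\rho)\ge2/3$ and $h(\sigma)\le1/3$.

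The first definition assumes exact expectation values. The second concerns a single run of the experiment.

## III. General Results for $G$-invariance

### A. Exact classification

We first record what the standard averaging argument [2] gives.

**Proposition 1.** *(i) Let $\mathcal R$ be a union of orbits, and let $\mathcal N_k$ be the space of operators orthogonal to $\rho^{\otimes k}$ for all $\rho\in\mathcal R$. A model is invariant on $\mathcal R$ if and only if $O\in\mathcal C^{(k)}(G)+\mathcal N_k$.*

*(ii) A finite dataset is perfectly classified by some invariant $k$-copy model if and only if $\bar\rho_k\ne\bar\sigma_k$ for all differently labeled $\rho,\sigma$.*

*Proof.* A model invariant on $\mathcal R$ agrees there with its group average, whose observable is $\mathcal T(O)$. Hence $O-\mathcal T(O)\in\mathcal N_k$. The converse is immediate.

The mean of any model over the orbit of $\rho$ is $\mathrm{Tr}[\bar\rho_kO]$, which gives necessity in (ii). For sufficiency, take a Hermitian $O$ orthogonal to none of the finitely many differences $\bar\rho_k-\bar\sigma_k$, and use $\mathcal T(O)$. ∎

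The two mechanisms of [1], commutants and orthogonal complements, fall in the two summands of (i). By (ii), $k_*(G)$ copies are necessary and sufficient to classify every finite dataset whose labels respect $G$. Moreover, if $\bar\rho_k=\bar\sigma_k$, then no $k$-copy model, invariant or not, puts the two orbits on opposite sides of a threshold.

### B. Classification with a margin

For finite groups, upper bounds of order $\log|G|$ are known from isomorphism testing [11]; see also [12] for mixed-state isomorphism. The next bound covers all compact groups, using the subadditivity of fidelity [13].

**Proposition 2.** *Suppose that $\dim\mathrm{span}_g\{(g\tau g^\dagger)^{\otimes k}\}\le N_k$ for every state $\tau$. If $N_ke^{-k\epsilon^2/2}\le1/3$, then $k_\epsilon(G)\le k$.*

*Proof.* By Carathéodory's theorem, $\bar\rho_k=\sum_ip_i\rho_i^{\otimes k}$ and $\bar\sigma_k=\sum_jp'_j\sigma_j^{\otimes k}$, each with at most $N_k$ points of the respective orbit.

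The fidelity $F(P,Q)=\|\sqrt P\sqrt Q\|_1$ satisfies $F(XX^\dagger,YY^\dagger)=\|X^\dagger Y\|_1$. Take $X$ and $Y$ to be the block rows formed by the square roots of the summands. The triangle inequality over blocks gives

$$F(\bar\rho_k,\bar\sigma_k)\le\sum_{i,j}\sqrt{p_ip'_j}\,F(\rho_i,\sigma_j)^k\le N_k(1-\epsilon^2)^{k/2}.$$

The projector onto the positive part of $\bar\rho_k-\bar\sigma_k$ lies in $\mathcal C^{(k)}(G)$. Its two error probabilities sum to $1-\frac12\|\bar\rho_k-\bar\sigma_k\|_1\le F(\bar\rho_k,\bar\sigma_k)\le 1/3$. ∎

For lower bounds we adapt Paninski's second-moment method [14].

**Proposition 3.** *Let $d\ge4$, $0<\epsilon\le1/8$ and $\phi(g)=\frac1d\sum_x|\langle x|g|x\rangle|^2$. If $t\geq0$ satisfies*

$$e^{2t^2/d}\,\mathbb E_g\,e^{t\phi(g)}\le 11/10,\tag{1}$$

*then $k_\epsilon(G)>t/(16\epsilon^2)$.*

*Proof.* Let $16k\epsilon^2\le t$. Draw independent uniform signs $a_x$, let $\bar a$ be their average, and put

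$$\rho=\frac{I+4\epsilon(\mathrm{diag}(a)-\bar aI)}d,\qquad\sigma=\frac Id.$$

Both are states, and their orbits are at distance $2\epsilon(1-\bar a^2)$. Since $\mathbb E\bar a^2=1/d$, this is at least $\epsilon$ with probability at least $1/2$.

Let $f_g=\frac1d\sum_{x,y}a_xa_y|g_{xy}|^2$. Then $0\le d\,\mathrm{Tr}[\rho g\rho g^\dagger]=1+16\epsilon^2(f_g-\bar a^2)$. With $t'=16k\epsilon^2$, Cauchy–Schwarz gives

$$\|\bar\rho_k-\bar\sigma_k\|_1^2\le d^k\,\mathrm{Tr}\bar\rho_k^{\,2}-1\le\mathbb E_g\,e^{t'f_g}-1.$$

We have $\mathbb E_af_g=\phi(g)$, and flipping one sign changes $f_g$ by at most $4/d$. The bounded differences inequality therefore gives $\mathbb E_ae^{t'f_g}\le e^{t\phi(g)+2t^2/d}$.

By (1) and Markov's inequality, $\|\bar\rho_k-\bar\sigma_k\|_1\ge2/3$ has probability at most $9/40$. Some choice of signs thus gives orbits at distance at least $\epsilon$ for which the gap $1/3$ is unattainable. ∎

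## IV. Lie Group-Invariant Models

### A. On-site symmetries

Fix a closed group $L\subseteq U(q)$ and let $L^{\otimes n}=\{g_1\otimes\dots\otimes g_n:g_j\in L\}$. Let $r$ be the *projective rank* of $L$, that is, the rank of its image in $PU(q)$. For example, $r=q-1$ for $U(q)$ and $r=\lfloor q/2\rfloor$ for $O(q)$.

**Theorem 1.** *With an implied constant depending only on $L$,*

$$\log_2k_*(L^{\otimes n})=\frac r2\,n\log_2n+O(n).$$

*For $r\ge1$, the lower bound is attained by two pure states, each a superposition of $O(n)$ product basis vectors.*

The lower bound uses a torus, as in [9], and integer relations among basis strings, which also appear in [15]. Let $\chi(M)$ be the largest absolute value of an entry of $A^{-1}$, over invertible $M\times M$ matrices $A$ with entries $0,1$. Alon and Vu, extending a construction of Håstad, proved [10]

$$\chi(M)\ge2^{\frac12M\log_2M-O(M)}.\tag{2}$$

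*Proof of the lower bound.* We may assume that $r\ge1$, that $n$ is large, and that $L$ contains the scalars. A maximal torus $T$ of $L$ then has rank $r+1$ and acts faithfully. It therefore has orthonormal weight vectors $|0\rangle,\dots,|r\rangle$ with linearly independent weights.

Given a set of words over $\{0,\dots,r\}$, call a real vector $(m_z)$ indexed by them *balanced* if

$$\sum_{z:\,z_j=b}m_z=0\quad\text{for every site }j\text{ and letter }b.$$

*Step 1: words whose only relations are long.* Put $M=n-r-3$ and $\chi=\chi(M)>1$. Permuting rows and columns, choose $A$ with $|(A^{-1})_{11}|=\chi$. On $M$ data sites take the following words, with all unspecified letters equal to $0$:

- the zero word;
- $x_{b,i}$, for $1\le b\le r$ and $1\le i\le M$, with letter $b$ on the support of column $i$ of $A$;
- $y_b$, for $1\le b\le r$, with letter $b$ at the first site.

These words are distinct, since $A$ is invertible and $\chi>1$ prevents $e_1$ from being a column. Append $r-1$ control sites. Control site $b$ carries the letter $1$ in $x_{b,1}$ and $y_{b+1}$, and $0$ in all other words.

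Balance for the nonzero letters is equivalent to

$$m_{x_{b,i}}=-(A^{-1})_{i1}\,m_{y_b},\qquad m_{y_{b+1}}=-m_{x_{b,1}}.$$

The remaining conditions reduce to $\sum_zm_z=0$, which fixes the coefficient of the zero word. So the balanced vectors form a line parametrized by $m_{y_1}$, and

$$|m_{x_{r,1}}|=\chi^r\,|m_{y_1}|.\tag{3}$$

*Step 2: Hamming distance two.* Append four letters $(p,p,0,0)$ to each word $z$, where $p=p(z)$ is the sum of its letters modulo $r+1$. Add the $r+1$ new words $(0,\dots,0,b,b,1,1)$, with coefficients $m'_b$. The resulting set $Z$ consists of words of length $n$, any two of which differ in at least two sites.

Balance at the last site forces $\sum_bm'_b=0$, so the old coefficients must be balanced as in Step 1. Conversely, each such vector extends uniquely, by $m'_b=-\sum_{p(z)=b}m_z$. By (3), every nonzero integer balanced vector on $Z$ has an entry of absolute value at least $\chi^r$.

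*Step 3: a phase that few copies cannot see.* Let

$$|\psi_\theta\rangle=|Z|^{-1/2}\Big(e^{i\theta}|y_1\rangle+\sum_{z\in Z\setminus\{y_1\}}|z\rangle\Big).$$

Average $(|\psi_\theta\rangle\langle\psi_\theta|)^{\otimes k}$ over $T^n$. A term $|z^1\cdots z^k\rangle\langle z'^1\cdots z'^k|$ survives only if the difference between the word counts in its ket and its bra is balanced.

This difference has entries of absolute value at most $k$. For $k<\chi^r$ it must vanish, so the phases cancel. The average over $T^n$, and hence the average over $L^{\otimes n}$, is then independent of $\theta$.

*Step 4: the phase changes the orbit.* Suppose all the $\psi_\theta$ lie in one orbit. Orbits of compact Lie groups are embedded submanifolds, and $L$ contains the scalars. Hence $\partial_\theta\psi_\theta|_{0}=\sum_jX_j\psi_0$ for some single-site operators $X_j$.

A single-site operator cannot connect two different words of $Z$. Comparing coefficients gives

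$$i\,\delta_{z,y_1}=\sum_j\langle z_j|X_j|z_j\rangle\qquad(z\in Z).$$

Multiply by a nonzero balanced vector $m_z$ and sum over $z$. The right side vanishes, while the left side is $im_{y_1}\ne0$, a contradiction.

Thus some $\psi_\theta$ is inequivalent to $\psi_0$, and Proposition 1 gives $k_*\ge\chi(n-r-3)^r$. Equation (2) completes the proof. ∎

The upper bound is proved in Appendices A–D. It shows that the nonabelian part of the group costs only a factor $2^{O(n)}$. Repeated partial traces produce local reference frames on one or two factors of the group. We find these frames in batches large enough to pay for their degree, and fix them until only a torus acts. Hadamard's inequality then supplies the factor $n^{rn/2}$.

Two earlier ideas guide this argument. Kraus's equivalence test also reduces local unitaries to phases [16]. The principle that products of simple groups are controlled by pairs of factors appears in work of Gowers and Viola [17].

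### B. Multipartite entanglement datasets

**Theorem 2.** *Let $G=U(2)^{\otimes n}$. Then $\log_2k_*(G)=\frac12n\log_2n+O(n)$. For large $n$ and $0<\epsilon\le1/8$,*

$$\frac{n\ln n}{32\,\epsilon^2}<k_\epsilon(G)\le O\!\left(\frac{n\ln(n/\epsilon)}{\epsilon^2}\right).$$

*Proof.* The first claim is Theorem 1 with $r=1$.

The entries of $(g\tau g^\dagger)^{\otimes k}$ are homogeneous of degree $2k$ in the four real coordinates of each $SU(2)$ factor. So Proposition 2 applies with $N_k=(2k+1)^{3n}$ and gives the upper bound.

For the lower bound put $t=\frac12n\ln n$ and $m=\lfloor n/(2\log_2t)\rfloor$, so that $t^m\le2^{n/2}$. Splitting the exponential series at order $m$ and using $0\le\phi\le1$ gives

$$\mathbb E\,e^{t\phi}\le1+m2^{n/2}\,\mathbb E\phi+n^{n/2}\,\mathbb E\phi^m.\tag{4}$$

Here $\phi=\prod_j|\langle0|g_j|0\rangle|^2$ is a product of independent uniform variables on $[0,1]$. Thus $\mathbb E\phi=2^{-n}$ and $\mathbb E\phi^m=(m+1)^{-n}=n^{-(1-o(1))n}$. The right side of (4) tends to $1$, as does $e^{2t^2/2^n}$, so Proposition 3 applies. ∎

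The two-copy models of [1] classify states by particular entanglement measures. Theorem 2 shows that resolving every entanglement class requires superexponentially many copies, although two well-separated classes can be distinguished with few.

For large $n$, the lower bound on $k_*$ exceeds the value $d^4=16^n$ claimed in [7]. That argument writes every invariant as a trace of a product of $d^2\times d^2$ matrices, a step demonstrated there only for an example of degree two.

## V. Discrete Group-Invariant Models

The graph dataset of [1] has symmetry group $S_n$, acting by permuting $n$ qubits. For general states with this symmetry, the $\log|G|$ upper bound is optimal.

**Theorem 3.** *For large $n$ and $0<\epsilon\le1/8$, $k_\epsilon(S_n)=\Theta(n\log n/\epsilon^2)$.*

*Proof.* The upper bound is Proposition 2 with $N_k=n!$.

A permutation with $c$ cycles has $\phi=2^{c-n}$. The cycle generating function gives $\mathbb E\phi^j=\frac1{n!}\prod_{i=0}^{n-1}(1+i2^{-j})$. With $t$ and $m$ as above, $\mathbb E\phi=(n+1)2^{-n}$ and $\mathbb E\phi^m\le2^n/n!$. Again the right side of (4) tends to $1$, and Proposition 3 applies. ∎

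## VI. Conclusions

We have determined, up to singly exponential factors, the number of copies at which the invariant models of [1] become complete for any on-site symmetry. The leading exponent depends on the local group only through its projective rank. For local unitaries this settles the leading growth of the degree of a complete set of polynomial invariants. With a margin $\epsilon\ge1/\mathrm{poly}(n)$, order $n\log n/\epsilon^2$ copies are necessary and sufficient for both many-qubit symmetries considered in [1].

## VII. Outlook

### A. Sharper bounds

The $O(n)$ term in Theorem 1 remains open. Our upper bound concerns separation of orbits, whereas the bounds in [5, 6] also cover generation of the invariant ring. Our lower bound applies to both problems.

### B. More general models

We count copies and make no claim about circuit size. Theorem 1 concerns Hypothesis Class 1, and does not limit non-invariant measurements followed by nonlinear post-processing, such as tomography. The robust lower bounds use mixed states, and we do not know whether they hold for pure states.

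## Appendix A: Groups with one or two simple factors

Throughout the appendices, $C$ denotes constants that depend only on $L$ and may change from line to line. Complex representations are regarded as real when we speak of polynomials. A *covariant* is an equivariant polynomial map, and $H_u$ is the stabilizer of $u$ in $H$.

A *simple group* means one of the finitely many compact, simply connected, simple Lie groups of rank at most $r$. Realize each as a group of real orthogonal matrices, through a faithful representation whose isomorphism class is fixed by all automorphisms. Summing any faithful representation over its outer twists gives one.

A function on such a group has *degree* at most $m$ if it is a polynomial of degree at most $m$ in the matrix entries. The *height* of a representation is the largest degree of its matrix coefficients. For a circle $U(1)$, the height is the largest absolute value of a weight.

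Heights are subadditive under tensor products, and a direct sum takes the maximum. Passing to a dual, a subrepresentation or a twist by an automorphism does not increase the height. A nontrivial complex irreducible representation $E$ of a simple group, of height $h$, satisfies

$$\dim E\le(2h)^C,\qquad h\le C\dim E.\tag{A1}$$

The first inequality holds because the matrix coefficients are linearly independent polynomials. For the second, the Dynkin labels of $E$ are less than $\dim E$, and $E$ lies in the corresponding tensor product of fundamental representations.

We use the following known results.

- **Derksen's bound** [4]. Let a reductive group of dimension $a$ be defined in $\mathbb C^b$ by equations of degree at most $e$. Let it act on $\mathbb C^N$ with finite kernel and matrix coefficients of degree at most $h$. Then its invariants are generated in degree at most $\max\{2,\frac38N(e^{b-a}h^a)^2\}$. This applies to compact groups by complexification.
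- **Jordan's theorem.** A finite subgroup of $GL_N(\mathbb C)$ has a normal abelian subgroup of index bounded in terms of $N$.
- **Compact actions.** In a representation of a compact Lie group, the real invariants are finitely generated and separate orbits. The stabilizers form finitely many conjugacy classes [18].

**Lemma 1.** *Let $H$ be a product of one or two simple groups. Let $W$ be a representation with dimension and heights at most $R$, where $R\ge2$, and let $u\in W$.*

*(i) Every right $H_u$-invariant function $f$ on $H$ of degree at most $m$ has the form $f(g)=P(gu)$ with $\deg P\le R^Cm$.*

*(ii) If $H_u$ fixes a vector $z$ in a representation of bounded heights, then some covariant of degree at most $R^C$ sends $u$ to $z$.*

*Proof.* Let $Y$ be the matrix space containing $H$, with $H$ acting by left multiplication. By Derksen's bound, $\mathbb R[W\oplus Y]^H$ has bihomogeneous generators of degree at most $R^C$.

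Extend $f$ to a polynomial on $Y$ of degree at most $m$, transpose its argument, and average over $H_u$. This gives an $H_u$-invariant polynomial $\check f$ on $Y$ with $\check f(g^{-1})=f(g)$.

The function $(gu,y)\mapsto\check f(g^{-1}y)$ is well defined and $H$-invariant on $Hu\times Y$. Its coefficients in $y$ are restrictions of polynomials on $W$. Indeed, polynomials are dense in the continuous functions on $Hu$, so by the Peter–Weyl theorem they contain every isotypic component. Extending and averaging gives an invariant $Q(x,y)$ of $y$-degree at most $m$ with $Q(u,y)=\check f(y)$.

Expand $Q$ in products of generators, and replace each generator of $y$-degree zero by its value at $u$. Each product now has at most $m$ factors. The resulting invariant $Q'$ has $x$-degree at most $R^Cm$ and still satisfies $Q'(u,y)=\check f(y)$. Then $P(x)=Q'(x,I)$ satisfies $P(gu)=Q'(u,g^{-1})=f(g)$, proving (i).

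For (ii), apply (i) to the coordinates of $gz$ to obtain $P(gu)=gz$, and take $x\mapsto\int g^{-1}P(gx)\,dg$. ∎

**Lemma 2.** *(i) Each simple group $S$ has a representation $W_S$ with no nonzero $S$-fixed vector, in which every proper closed subgroup fixes a nonzero vector.*

*(ii) A proper closed subgroup $H$ of $S\times S'$ that projects onto both factors fixes a Lie algebra isomorphism in $\mathrm{Hom}(\mathfrak s',\mathfrak s)$.*

*Proof.* (i) It suffices to give finitely many representations such that each proper closed $H\subset S$ fixes, in one of them, a vector that $S$ does not fix. Their sum, with the $S$-fixed part removed, is then $W_S$.

If $\dim H>0$, use the orthogonal projector onto its Lie algebra, in $\mathrm{End}(\mathfrak s)$. It is not $S$-fixed because $\mathfrak s$ is simple.

If $H$ is finite, let $A$ be the abelian subgroup from Jordan's theorem. If $A$ is central in $S$, then $|H|\le C$. In that case $g\mapsto\prod_{h\in H}\|g-h\|_2^2$ is a nonconstant, left $H$-invariant function of bounded degree.

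If $A$ is not central, the span of $\mathrm{Ad}(A)$ is a commutative semisimple subalgebra of $\mathrm{End}(\mathfrak s)$ normalized by $H$. It has finitely many automorphisms. If the connected group $S$ normalized it, $S$ would centralize it, and $A$ would be central. So the orthogonal projector onto this subalgebra is fixed by $H$ and not by $S$.

(ii) By Goursat's lemma, the Lie algebra of $H$ is the graph of an isomorphism. Since $H$ normalizes this graph, it fixes the isomorphism. ∎

## Appendix B: Finding and using frames

For $v,w$ in different orbits of a compact group $K$ on a space $V$, let $s_K(v,w)$ be the least degree of an invariant separating them. The first lemma is a version of the relative Noether bound.

**Lemma 3.** *If $K'\subseteq K$ is closed and has finite index $a$, then $s_K(v,w)\le2a\,s_{K'}(v,gw)$ for some $g\in K$.*

*Proof.* Write $K=\bigcup_{i=1}^aK'g_i$. Let $p_i$ be a $K'$-invariant of least degree separating $v$ from $g_iw$. The polynomial $\prod_i(p_i-p_i(g_iw))^2$ is nonnegative, vanishes on $Kw$ and is positive at $v$. Its $K$-average separates the two orbits. ∎

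Now let $K=\prod_cK_c$ be a product of circles and simple groups. A *frame* at $v$ is a covariant $y$ on $V$ of one of two types:

- **(a)** $y$ takes values in $W_{K_c}$ for a simple factor $c$, and $y(v)\ne0$;
- **(b)** $y$ takes values in $\mathrm{Hom}(\mathfrak k_{c'},\mathfrak k_c)$ for distinct simple factors $c,c'$, and $y(v)$ is a Lie algebra isomorphism.

The frame *involves* the named factors, and all other factors act trivially on its target. Up to isomorphism, only finitely many targets occur.

**Lemma 4.** *Let $F:V\to\xi\otimes\bigotimes_{c\in\Sigma}E_c$ be a linear covariant with $F(v)\ne0$. Here $\xi$ is a character of the circles, $\Sigma$ is a nonempty set of simple factors, and each $E_c$ is a complex irreducible representation of dimension $d_c\ge2$. Put $D=\prod_{c\in\Sigma}d_c$. If $J\subseteq\Sigma$ satisfies $\prod_{c\in J}d_c<\sqrt D$, there is a frame of degree at most $D^C$ involving only factors in $\Sigma\setminus J$.*

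*Proof.* Consider the covariant $\mathrm{Tr}_J[FF^\dagger]$, on whose target the circles act trivially. At $v$ it is nonzero and has rank at most $\prod_Jd_c$. This is less than the dimension of the space on which it acts, so its value is not a scalar.

By Schur's lemma, some nontrivial irreducible component of this covariant is nonzero at $v$. That component takes values in a tensor product of nontrivial irreducible representations of some factors in $\Sigma\setminus J$.

While three or more factors remain, repeat this step, tracing out only a factor of least dimension. The rank inequality holds again, and the number of factors decreases while staying positive. There are at most $|\Sigma|$ steps in all, and each at most doubles the degree and the heights.

We end with a covariant $F'$ of degree at most $2^{|\Sigma|}\le D$, valued in a nontrivial irreducible representation of one or two factors, with $F'(v)\ne0$. By (A1), the heights and dimension of this representation are at most $D^C$.

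The stabilizer of $F'(v)$ in these factors is proper. If one of its projections is proper, Lemma 2(i) gives a fixed vector $z$ of type (a). Otherwise Lemma 2(ii) gives one of type (b). Compose $F'$ with the covariant from Lemma 1(ii) that sends $F'(v)$ to $z$. ∎

**Lemma 5.** *Let $y$ be a linear frame involving the factor $c$, and let $V$ have height at most $\omega\geq 1$ at $c$. Let $K'$ be the identity component of the stabilizer of $u=y(v)$. Then either $s_K(v,w)\le C$, or*

$$s_K(v,w)\le C\omega\,s_{K'}(v,gw)\quad\text{for some }g\in K.$$

*Proof.* If $y(w)\notin Ku$, an invariant of the target separates $y(w)$ from $u$. There are finitely many targets, so $s_K(v,w)\le C$. Otherwise, move $w$ within its orbit so that $y(w)=u$.

We have $K=K_cK_u$. This is clear for type (a). For type (b), $K_u$ contains the graph of the group isomorphism integrating $u$, and this graph projects onto both factors.

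Let $p$ be a $K_u$-invariant of least degree $e$ separating $v$ and $w$. For $g\in K_c$, expand

$$p(g^{-1}x)=\sum_\alpha f_\alpha(g)\,x^\alpha.$$

Each $f_\alpha$ has degree at most $e\omega$ and is right invariant under $K_c\cap K_u$. By Lemma 1(i), $f_\alpha(g)=P_\alpha(gu)$ with $\deg P_\alpha\le Ce\omega$.

Set $\tilde p(x)=\sum_\alpha P_\alpha(y(x))\,x^\alpha$. For $x\in\{v,w\}$, $g\in K_c$ and $h\in K_u$, we have $y(ghx)=gu$, and so

$$\tilde p(ghx)=p(hx)=p(x).$$

Thus $\tilde p$ takes different constant values on $Kv$ and $Kw$. Averaging it gives $s_K(v,w)\le C\omega e$.

Finally, $[K_u:K']\le C$, because each target has finitely many types of stabilizer. Lemma 3 finishes the proof. ∎

## Appendix C: Torus actions

The following estimate is of the same kind as Wehlau's bounds [19].

**Lemma 6.** *If $T=U(1)^\ell$ acts with heights at most $\omega_1,\dots,\omega_\ell\ge1$, then $s_T(v,w)\le2(\ell+1)\Delta$, where $\Delta=\ell^{\ell/2}\prod_j\omega_j$.*

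*Proof.* Choose complex-valued linear coordinates $x_i$ that transform with weights $a_i\in\mathbb Z^\ell$. If some $|v_i|\ne|w_i|$, degree two suffices. Otherwise, keep only the indices with $v_i\ne0$.

A closed subgroup of a torus is the common kernel of the characters trivial on it. Since $w\notin Tv$, some integer relation $\sum_im_ia_i=0$ therefore has $\prod_i(w_i/v_i)^{m_i}\ne1$. Any generating set of the relations contains such an $m$.

This relation gives an invariant monomial in the $x_i$ and $\bar x_i$, of degree $\|m\|_1$, whose real or imaginary part separates $v$ from $w$. It remains to generate all relations by those with $\|m\|_1\le(\ell+1)\Delta$.

Among the $a_i$, choose a basis $\mathcal B$ of their real span with maximal volume. By Cramer's rule, every $a_i$ has coordinates of absolute value at most one in this basis.

Let $Q$ be the lattice generated by all the $a_i$, modulo the lattice generated by $\mathcal B$. Project onto $|\mathcal B|$ coordinates on which $\mathcal B$ is nonsingular. Then $|Q|$ is at most the absolute value of the resulting determinant, which is at most $\Delta$ by Hadamard's inequality.

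A relation is determined by its part outside $\mathcal B$, which is a signed sum of weights vanishing in $Q$. By the pigeonhole principle on partial sums, it splits into vanishing signed sums with at most $|Q|$ terms each. Each of these completes to a relation whose coefficients on $\mathcal B$ have absolute value at most $|Q|$. Its norm is therefore at most $(\ell+1)\Delta$. ∎

## Appendix D: Proof of the upper bound in Theorem 1

Let $V$ be the space of Hermitian operators on $(\mathbb C^q)^{\otimes n}$, and let $v,w\in V$ lie in different orbits. We repeatedly replace $(K,V,v,w)$ by a new instance, again with distinct orbits. A replacement has *cost* $\gamma$ if the old separating degree is at most $\gamma$ times the new one.

**Initial instance.** By Lemma 3, passing to the identity component of the image of $L^n$ costs $2^{O(n)}$. Passing to a finite cover changes no invariants. We may thus take $K$ to be a product of circles and simple groups of total rank $rn$, with bounded height at each factor. If $r=0$, the proof is complete.

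Give each factor a *budget* $\omega_c$, which bounds the height of $V$ at that factor. Initially, all budgets equal a constant $\omega_0\ge4$ that also bounds the heights of every frame target.

**Effect of a frame.** Applying Lemma 5 at a factor $c$ costs $C\omega_c$, and we then call $c$ *spent*. Up to a finite cover, the group changes as follows.

- In type (a), $K_c$ is replaced by at most $r$ circles and simple groups. Each has dimension less than $\dim K_c$, and their total rank is at most that of $K_c$. Up to conjugacy, the homomorphism into $K_c$ comes from a finite list. We can therefore give each new factor the budget $C_1\omega_c$, for a fixed $C_1\ge1$.
- In type (b), we spend the factor with the smaller budget, say $\omega_c\le\omega_{c'}$. The two factors merge into one. We identify it with $K_{c'}$ and give it the budget $\omega_c+\omega_{c'}$.

The total rank never increases, and all budgets remain at least $\omega_0$.

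**One round.** Suppose some simple factor moves $v$. Projecting the complexification of $V$ onto a suitable irreducible component gives a linear covariant $F$ as in Lemma 4.

Start with $J=\emptyset$. While $\prod_Jd_c<\sqrt D$, take a frame from Lemma 4, add to $J$ the factor it will spend, and update the budgets as above. All these frames are covariants for the group at the start of the round. When the loop ends, (A1) gives

$$D\le\prod_{c\in J}d_c^2\le\prod_{c\in J}\omega_c^{\,C},\tag{D1}$$

where $\omega_c$ is the budget at the time $c$ is spent.

Adjoin all the chosen frames at once, replacing $x\in\{v,w\}$ by $(x,y_1(x),y_2(x),\dots)$. An invariant of the enlarged space pulls back with its degree multiplied by at most $D^C$. So this step costs $D^C$ for the whole batch. It requires no increase of the budgets, and it makes the frames linear.

Now apply Lemma 5 to the frames in the order chosen. No frame involves a factor spent before it, so each is still a frame when its turn comes. By (D1), the round costs at most $\prod_{c\in J}\omega_c^{\,C}$.

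**Total cost.** Put $B=3rC_1$ and define

$$\Psi=\sum_c\big(B^{\dim K_c}\,\omega_c+2\log_2\omega_c\big),$$

summing over all current factors, including circles. Its initial value is $\Psi_0=O(n)$.

In type (a), the new factors contribute at most $3rC_1B^{\dim K_c-1}\omega_c=B^{\dim K_c}\omega_c$. Hence $\Psi$ drops by at least $2\log_2\omega_c$.

In type (b), the two factors have equal dimension, so the linear terms are unchanged. Hence $\Psi$ drops by

$$2\log_2\frac{\omega_c\,\omega_{c'}}{\omega_c+\omega_{c'}}\ge2\log_2\omega_c-2\ge\log_2\omega_c.$$

Each round spends at least one factor and $\Psi\ge0$, so the process terminates. Summing the drops gives

$$\prod_{c\ \mathrm{spent}}\omega_c\cdot\prod_{c\ \mathrm{final}}\omega_c\le2^{\Psi_0}=2^{O(n)}.\tag{D2}$$

The total cost is therefore $2^{O(n)}$. The frames and budgets depend only on $v$, so this bound also holds if the first alternative of Lemma 5 stops the process early. In that case the original separating degree is $2^{O(n)}$.

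**Final instance.** Otherwise, we end with $v$ in the subspace $V_0$ fixed by all simple factors. If $w\notin V_0$, the squared distance to $V_0$ in an invariant norm separates them.

If $w\in V_0$, the two points lie in different orbits of the remaining torus, whose rank is $\ell\le rn$. Its invariants on $V_0$, composed with the orthogonal projection onto $V_0$, are invariants of the whole current group. Lemma 6 and (D2) now give

$$k_*(L^{\otimes n})\le2^{O(n)}\,(rn+1)\,(rn)^{rn/2}=n^{rn/2}\,2^{O(n)}.\qquad∎$$
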